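# Shear-free solutions and universal expansion for self-gravitating hydrodynamics equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method of comparing weak solutions of the gas equations with a similarity solution is presented and applied to an isothermal gas cylinder under self-gravity, without axial symmetry. Every global finite-energy weak solution with line mass below $8\pi$ approaches the expanding similarity solution in $L^1$ at the rate $(\log t)^{-1/2}$. The rate and the mass bound are both optimal. The solutions of Murata and Nozaki are also extended to the set of all shear-free flows, which contains a new branch with two arbitrary holomorphic functions.

## 1. Introduction

Similarity solutions are among the few exact descriptions of a gas moving under its own gravity. For an isothermal cylinder, Inutsuka and Miyama [1] found collapsing and expanding solutions whose density obeys an Emden-type equation. Murata and Nozaki [2] combined Lie symmetry analysis with a side condition and obtained rotating solutions, which expand, recollapse or oscillate. Solutions of the same kind were studied by Yuen [3] and by Kwong and Yuen [4].

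However, all these solutions have a velocity linear in position and require specially prepared data. They do not tell us how a general cylinder moves. Hadžić, Jang and Lam [5] treated small perturbations of expanding polytropic stars. For the isothermal gas without gravity, Carles, Carrapatoso and Hillairet [6] proved weak convergence of weak solutions to an expanding Gaussian. We know of no corresponding result for the self-gravitating cylinder.

In this paper we remove both restrictions. We determine all shear-free flows, including new ones with nonlinear velocity (Theorem 1). Our main result (Theorem 2) is that the accelerating solution of [1, 2] describes *every* global finite-energy flow of subcritical mass. The data may be large, asymmetric and rotating, and shocks and vacuum are allowed. The convergence is strong and has the optimal rate.

We use the rescaling of [6] and the idea of Carrillo, Choi and Tse [7] of differentiating a transport distance twice in time. The difficulty is that the gravitational energy is not convex along transport paths. For the Keller–Segel equation, which has the same free energy, Calvez and Carrillo [8] overcame this in the radial case by Jensen's inequality, and Campos and Dolbeault [9] found the linear spectral gap. We combine these two ideas in a nonlinear inequality that needs no symmetry.

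Section 2 describes the comparison method. Section 3 applies it to the gas cylinder, and Section 4 summarizes the results.

## 2. Mathematical description of the comparison method

In an expanding frame, the gas equations take the form
$$R_s+\operatorname{div}(RU)=0,\qquad (RU)_s+\operatorname{div}(RU\otimes U)+sRU+F=0, \tag{2.1}$$
where $y\in\mathbb R^2$ and $F$ collects the forces. We understand (2.1) in distributions. The density $R\ge0$ has mass $M$ and is weakly continuous in $s$, and
$$K=\tfrac12\int R|U|^2,\qquad I=\int R|y|^2$$
are locally bounded in $s$.

We compare $R$ with a fixed density $Q$ of mass $M$ and finite second moment, using the quadratic Wasserstein distance $W$. A superscript $\epsilon$ denotes convolution in $y$ with
$$\eta_\epsilon(y)=\epsilon^{-2}\eta(y/\epsilon),\qquad \eta(y)=\tfrac2\pi(1+|y|^2)^{-3}.$$
This kernel has mass 1 and second moment $\epsilon^2$, and $|\nabla\eta_\epsilon|\le C\eta_\epsilon/\epsilon$. Let $T$ be the Brenier map, the gradient of a convex function carrying $R^\epsilon$ to $Q$. It maximizes $\Gamma(s)=\int R^\epsilon\,y\cdot T$ among maps carrying $R^\epsilon$ to $Q$, and
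$$W^2(R^\epsilon,Q)=I+M\epsilon^2+\int Q|y|^2-2\Gamma. \tag{2.2}$$

**Lemma 1.** *If $F^\epsilon$ and $\int|F^\epsilon|^2/R^\epsilon$ are locally bounded, then, in distributions,*
$$\Gamma''+s\Gamma'\ge-\int F^\epsilon\cdot T.$$

*Proof.* Put $\hat U=(RU)^\epsilon/R^\epsilon$ and $\Pi=(RU\otimes U)^\epsilon-R^\epsilon\hat U\otimes\hat U$. By the Cauchy–Schwarz inequality,
$$\Pi\ge0,\qquad \int R^\epsilon|\hat U|^2\le2K,\qquad |\Pi|+|\nabla\Pi|\le C_\epsilon(R|U|^2)^\epsilon.$$
The field $\hat U$ is locally Lipschitz in $(s,y)$. By [10, Prop. 8.1.8], its flow $X(s)$ exists on any compact time interval for almost every starting point, and it transports $R^\epsilon$. Along the flow,
$$X''+sX'=-\big[(\operatorname{div}\Pi+F^\epsilon)/R^\epsilon\big](s,X).$$
Hence $X''$ is bounded in $L^1(dm)$, where $dm$ is the mass measure on the starting points.

First replace $Q$ by its normalized restriction $\nu$ to a large disc, with corresponding $T_\nu$ and $\Gamma_\nu$. Then $\Gamma_\nu(s)$ is the maximum of $\int X(s)\cdot Z\,dm$ over maps $Z$ carrying $m$ to $\nu$. These functions of $s$ have uniformly bounded second derivatives. So $\Gamma_\nu$ is semiconvex, and the singular part of $\Gamma_\nu''$ is nonnegative.

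At almost every $s$, both $\Gamma_\nu$ and $X$ (in $L^1(dm)$) have second-order expansions. Comparison with the maximizer $Z=T_\nu(X(s))$ gives $\Gamma_\nu'=\int X'\cdot Z\,dm$ and $\Gamma_\nu''\ge\int X''\cdot Z\,dm$. Therefore
$$\Gamma_\nu''+s\Gamma_\nu'\ge-\int(\operatorname{div}\Pi+F^\epsilon)\cdot T_\nu\ge-\int F^\epsilon\cdot T_\nu .$$
The last step holds because $\Pi\ge0$ lies in $W^{1,1}$ and $T_\nu$ is the bounded gradient of a convex function.

As the disc grows, $T_\nu\to T$ in $L^2(R^\epsilon)$ by stability of optimal maps. Dominated convergence in $s$ completes the proof. ∎

To integrate such inequalities we use the operator
$$Bw=sw'+(s^2-1)w=s^2e^{-s^2/2}\big(e^{s^2/2}w/s\big)',\qquad (Bw)'=s(w''+sw'+2w).$$

**Lemma 2.** *Let $w$ be continuous and $p,h\ge0$, with $w''+sw'+2w+p\le h$ for large $s$ and $\int^\infty sh\,ds<\infty$. Then $w\le C/s^2$. If $w\ge0$, then also $\int^\infty sp\,ds<\infty$.*

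*Proof.* We have $Bw+\int^s\lambda p\,d\lambda\le C$. The first claim follows from $\int^s\lambda^{-2}e^{\lambda^2/2}d\lambda\sim s^{-3}e^{s^2/2}$. If $\int^\infty sp\,ds$ diverged, then $Bw\to-\infty$, and $w$ would become negative. ∎

## 3. Self-gravitating hydrodynamics for an isothermal gas cylinder

In the normalization of [2], a flow independent of the axial coordinate obeys
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla\rho+\rho\nabla\sigma=0,\qquad\Delta\sigma=\rho, \tag{3.1}$$
where $x$ and $u$ lie in $\mathbb R^2=\mathbb C$.

### 3.1 Shear-free solutions

A flow is shear-free when the trace-free part of its rate of strain vanishes, that is, when $u$ is holomorphic in $x$. The solutions of [1, 2] have this property.

**Theorem 1.** *Let $X(t,\zeta)$, with $X(0,\zeta)=\zeta$ in a connected open set, be the particle paths of a smooth shear-free solution with $\rho>0$. Then*
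$$\rho(t,X)=\frac{e^{\theta(\zeta)}}{|X_\zeta|^2},\qquad\Delta\theta+e^\theta+2a=0 \tag{3.2}$$
*for a constant $a$, and for some curve $x_0(t)$ one of the following holds.*

1. *$a\ne0$ and $X=x_0+fe^{i\chi}\zeta$, where $f^2\chi_t$ is constant and $f_{tt}=a/f+b/f^3$ with $b=(f^2\chi_t)^2$.*
2. *$a=0$ and $X=x_0+\zeta+tg_1(\zeta)$, where $g_1$ is holomorphic.*

*Conversely, all such data give a solution as long as $X$ is injective.*

*Proof.* The flow of a holomorphic field is holomorphic. Mass conservation gives the formula for $\rho$, with $\theta=\log\rho(0,\cdot)$. The equation of motion is $X_{tt}=-2\partial_{\bar x}(\log\rho+\sigma)$. Since $\log|X_\zeta|$ is harmonic, applying $2\partial_x$ gives
$$2\frac{X_{tt\zeta}}{X_\zeta}=-\frac{\Delta\theta+e^\theta}{|X_\zeta|^2}.$$
The left side is holomorphic and the right side is real, so both equal a function $2q(t)$. Setting $t=0$ gives (3.2) with $a=q(0)$, and then $q|X_\zeta|^2=a$.

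If $a=0$, then $X_{tt\zeta}=0$, which is case 2. Otherwise $|X_\zeta|$, and hence $X_\zeta$, depends on $t$ only. The equation $X_{tt\zeta}=aX_\zeta/|X_\zeta|^2$ in polar form is case 1.

For the converse, take $\sigma=-\log\rho-\frac q2|x-x_0|^2-x_{0,tt}\cdot x$ with $q=a/|X_\zeta|^2$. Then $X_{tt}=-\nabla(\log\rho+\sigma)$, and (3.2) gives $\Delta\sigma=\rho$. ∎

Case 1 with radial $\theta$ is the solution of [2]. The theorem shows that any non-radial solution of (3.2) can be used as well.

In case 2, Liouville's formula gives
$$\rho=\frac{8|g_2'(\zeta)|^2}{(1+|g_2(\zeta)|^2)^2\,|1+tg_1'(\zeta)|^2},\qquad u=g_1(\zeta),\qquad x=\zeta+tg_1(\zeta),\qquad\sigma=-\log\rho,$$
with arbitrary holomorphic $g_1,g_2$ and $g_2'\neq0$. Static densities of this type are classical [11]. Unless $g_1$ is affine, these flows occupy only part of the plane, and their potential may include an external tidal field.

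### 3.2 The expanding solution and general flows

We now consider an isolated cylinder, so that $\sigma=\sigma_\rho:=\frac1{2\pi}\log|\cdot|*\rho$. Take $a=1$, $b=0$ and the motionless start $f(0)=1$, $f_t(0)=0$. With $s=f_t$ we have
$$f=e^{s^2/2},\qquad \frac{ds}{dt}=\frac1f,\qquad t\sim\frac fs,\qquad s^2\sim2\log t .$$
For each $0<M<8\pi$ there is exactly one density $Q$ of mass $M$, with finite entropy and second moment, such that
$$Q=\text{const}\cdot e^{-V},\qquad V=\sigma_Q+\tfrac12|y|^2 .$$
It is smooth and radial ([12, Thm. 4.1]; see also [9]), and $\theta=\log Q$ solves (3.2). The expanding solution is
$$\bar\rho=f^{-2}Q(x/f),\qquad\bar u=f_t\,x/f .$$
Writing $r=|y|$ and $\mu=r\sigma_Q'>0$, we have $V'=r+\mu/r$. The Hessian $D^2V$ is bounded.

A *finite-energy weak solution* is a distributional solution of (3.1) for $t>0$, with $\rho$ weakly continuous and of mass $M$, satisfying three conditions.

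- The integral $\int\rho(|x|^2+|u|^2+|\log\rho|)$ is bounded on bounded time intervals.
- The gravitational force has its usual symmetrized meaning,
$$\langle\rho\nabla\sigma,\phi\rangle=\frac1{4\pi}\iint\rho(x)\rho(x')\frac{(x-x')\cdot(\phi(x)-\phi(x'))}{|x-x'|^2}. \tag{3.3}$$
- The energy $E=\int(\frac12\rho|u|^2+\rho\log\rho+\frac12\rho\sigma_\rho)$ is nonincreasing outside a null set of times.

**Theorem 2.** *For every finite-energy weak solution with $M<8\pi$ there is a constant $C$ such that, for almost every $t\ge2$,*
$$\int\rho|u-\bar u|^2+\int\rho\log\frac\rho{\bar\rho}+\frac{W^2(\rho,\bar\rho)}{f^2}\le\frac C{\log t},\qquad\|\rho-\bar\rho\|_{L^1}\le\frac C{\sqrt{\log t}} .$$
*These rates cannot be improved. For $M\ge8\pi$, every finite-energy weak solution has $\limsup_{t\to\infty}\int\rho\log(f^2\rho)=\infty$, so the first estimate fails for every bounded profile $Q$.*

The proof occupies the rest of this section.

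### 3.3 Identification of the limit

Put $y=x/f$, $\rho=f^{-2}R(s,y)$ and $u=sy+U$. Then (3.1) becomes (2.1) with
$$F=F[R]=\nabla R+R\nabla\sigma_R+Ry .$$
Define
$$I_*=2M-\frac{M^2}{4\pi},\qquad\mathcal F[R]=\int\Big(R\log R+\tfrac12R\sigma_R+\tfrac12R|y|^2\Big).$$
By (3.3), $\langle F[R],y\rangle=I-I_*$. Since $F[Q]=0$, the second moment of $Q$ is $I_*$. Testing (2.1) with truncations of $|y|^2$ and $y$ gives the virial identity
$$J''+sJ'+2J=4K,\qquad J=I-I_*. \tag{3.4}$$
Direct substitution gives $E=K+\mathcal F[R]+\frac12BJ-\frac12I_*$. Because $(BJ)'=4sK$,
$$K+\mathcal F[R]+2\int_0^s\lambda K\,d\lambda\quad\text{is nonincreasing.} \tag{3.5}$$
The logarithmic Hardy–Littlewood–Sobolev inequality [13] states that $\int R\log R+\frac{4\pi}M\int R\sigma_R\ge-C(M)$. Hence
$$\mathcal F[R]\ge\Big(1-\frac M{8\pi}\Big)\int R\log R+\frac I2-C. \tag{3.6}$$
For $M<8\pi$ we combine this with the elementary bound $\int R|\log R|\le\int R\log R+I/2+C$ and obtain
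$$\sup_s\Big(K+I+\int R|\log R|\Big)+\int_0^\infty sK\,ds<\infty. \tag{3.7}$$
Lemma 2, applied to $J$ and $-J$, now gives $J=O(s^{-2})$.

**Lemma 3.** *$W(R(s),Q)\to0$ as $s\to\infty$.*

*Proof.* Let $s_n\to\infty$. By (3.7), a subsequence of $R(s_n)$ converges weakly in $L^1$ to some $R_\infty$ with mass $M$ and finite entropy and second moment. For $1\le\lambda\le2$, the continuity equation gives
$$W(R(s_n),R(\lambda s_n))\le\int_{s_n}^{2s_n}\sqrt{2K}\,ds\le C\Big(\int_{s_n}^\infty sK\,ds\Big)^{1/2}\to0 .$$
So $R(\lambda s_n)$ has the same weak limit.

Test the momentum equation with $s_n^{-1}\psi(s/s_n)\phi(y)$, where $\phi\in C_c^\infty$, $\psi\in C_c^\infty(1,2)$ and $\int\psi=1$. The terms containing $U$ tend to zero by (3.7). In particular, the friction term is at most $C(\int_{s_n}^\infty sK\,ds)^{1/2}$. The kernel in (3.3) is bounded and continuous off the diagonal, so we obtain $F[R_\infty]=0$.

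It remains to prove regularity. Finite entropy makes $\sigma=\sigma_{R_\infty}$ continuous, with $\nabla\sigma\in L^2_{\rm loc}$. In complex derivatives, mollification shows that $R_\infty\partial\sigma=2\bar\partial[(\partial\sigma)^2]$. Thus $F[R_\infty]=0$ reads
$$\bar\partial\Theta=-\tfrac12\bar yR_\infty,\qquad\Theta=4\partial^2\sigma+2(\partial\sigma)^2 .$$
Hence $\Theta\in L^p_{\rm loc}$ for all $p<2$. Now $\partial^2e^{\sigma/2}=\frac18\Theta e^{\sigma/2}$, and $\partial^2$ is elliptic. Therefore $\sigma\in W^{2,p}_{\rm loc}$, and then $R_\infty\in W^{1,p}_{\rm loc}$, for all $p<2$. The product rule shows that $R_\infty e^{\sigma+|y|^2/2}$ is constant, so $R_\infty=Q$.

Weak convergence together with $I\to I_*$ implies convergence in $W$. ∎

### 3.4 Balance of pressure and gravity

For a function of two points, write
$$\langle\!\langle h\rangle\!\rangle=\frac1{4\pi}\iint Q(z)Q(z')h(z,z')\,dz\,dz'.$$
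Let $\mathcal E_n$ be the set of pairs with $|z-z'|<1/n$ or $\max(|z|,|z'|)>n$.

**Lemma 4.** *For $g\ge0$, let $\tilde g(z,z')$ be the mean of $g$ on the segment $[z,z']$. Then*
$$\langle\!\langle\tilde g\rangle\!\rangle\le C\int Qg,\qquad\langle\!\langle1_{\mathcal E_n}\tilde g\rangle\!\rangle\le\frac Cn\int Qg .$$

*Proof.* Let $x=z'+\lambda(z-z')$, and write $z=x+pe$, $z'=x-qe$ with $|e|=1$ and $p,q>0$. Then $dz\,dz'\,d\lambda=dx\,de\,dp\,dq$. By symmetry we may assume $x\cdot e\ge0$. Since $V'\ge r$,
$$Q(z)Q(z')\le Q(x)\,Q(0)\,e^{-p^2/2}e^{-|x-qe|^2/2}.$$
The integral of the two exponentials over $p,q,e$ is at most
$$C\int_{S^1}e^{-|x\wedge e|^2/2}de\le\frac C{1+|x|}.$$
This proves the first bound and handles $|x|>n/2$ in the second. If $|x|\le n/2$, a pair in $\mathcal E_n$ has $p,q<1/n$, or $p>n/2$, or $|x-qe|>n$. Each case contributes $O(1/n)$. ∎

The next lemma is a form of the spectral gap of [9]. We give a direct proof, since we need strict inequality.

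**Lemma 5.** *Let $\xi=\nabla\psi$ be nonconstant, with $\int Q|D\xi|^2<\infty$. Let $\omega=(\xi(z)-\xi(z'))/(z-z')$, a complex quotient. Then*
$$\Lambda[\psi]:=\int Q|D\xi|^2-\langle\!\langle\operatorname{Re}\omega^2\rangle\!\rangle>0 .$$

*Proof.* First let $\psi\in C_c^\infty$. Put $Qh=-\operatorname{div}(Q\xi)$ and $v=-\sigma_{Qh}$. The image of $Q$ under $z+\lambda\xi$ is
$$R_\lambda=Q+\lambda Qh+\tfrac12\lambda^2\partial_i\partial_k(Q\xi_i\xi_k)+O(\lambda^3).$$
Its gravitational energy $\frac12\int R_\lambda\sigma_{R_\lambda}$ also equals a constant plus $\langle\!\langle\log|1+\lambda\omega|\rangle\!\rangle$. Comparing second derivatives at $\lambda=0$ gives
$$\langle\!\langle\operatorname{Re}\omega^2\rangle\!\rangle=\int|\nabla v|^2-\int Q\,\xi\cdot D^2\sigma_Q\,\xi. \tag{3.8}$$
Integration by parts gives $\int Qh^2=\int Q(|D\xi|^2+\xi\cdot D^2V\xi)$. Hence
$$\Lambda[\psi]=\int Qh^2-\int Q|\nabla\psi|^2-\int|\nabla v|^2 .$$
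Write $\psi=\psi_0+\psi_1$, with $\psi_0$ radial and $\psi_1$ of mean zero on circles. Then $\Lambda[\psi]=\Lambda[\psi_0]+\Lambda[\psi_1]$.

*Radial part.* Put $g=\psi_0'/r$. Here $v'=Q\psi_0'$ and $\sigma_Q''=Q-\mu/r^2$, so (3.8) gives
$$\Lambda[\psi_0]=\int Q(\psi_0''^2+g^2-\mu g^2).$$
We have $\psi_0''^2+g^2=\operatorname{div}(g^2z)+r^2g'^2$ and $\int Q\operatorname{div}(g^2z)=\int Q(r^2+\mu)g^2$. Therefore $\Lambda[\psi_0]\ge\int Q|\nabla\psi_0|^2$.

*Non-radial part.* Let $h,v$ now belong to $\psi_1$, and let $\vartheta$ be the polar angle. Integration by parts gives
$$\int Q|\nabla\psi_1|^2=\int Q\frac{V'}r\psi_1^2+\mathcal R,\qquad\mathcal R=\int Q\Big[r^2\big(\partial_r(\psi_1/r)\big)^2+\frac{(\partial_\vartheta\psi_1)^2-\psi_1^2}{r^2}\Big].$$
By Wirtinger's inequality $\mathcal R\ge0$, with equality only for linear $\psi_1$.

The positive function $v_1=\sigma_Q'$ satisfies $-v_1''-v_1'/r+v_1/r^2=QV'$. The substitution $v=v_1\cdot(v/v_1)$ and Wirtinger's inequality therefore give
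$$\int|\nabla v|^2\ge\int Q\frac{V'}{\sigma_Q'}v^2 .$$
There are no boundary terms, since $v=O(r)$ at zero and $v=O(1/r)$ at infinity.

Using $\int Q|\nabla\psi_1|^2=\int Qh\psi_1$ and $\int|\nabla v|^2=\int Qhv$, we complete squares:
$$\int Q|\nabla\psi_1|^2=2\int Qh\psi_1-\int Q|\nabla\psi_1|^2\le\int Q\frac r{V'}h^2-\mathcal R,\qquad\int|\nabla v|^2\le\int Q\frac{\sigma_Q'}{V'}h^2 .$$
Since $r+\sigma_Q'=V'$, we get $\Lambda[\psi_1]\ge\mathcal R$.

Thus $\Lambda[\psi]\ge\int Q|\nabla\psi_0|^2+\mathcal R$. A general $\psi$ belongs to $H^2(Q\,dz)$ by the Poincaré inequality for the weight $Q$, and $C_c^\infty$ is dense in this space. Both sides are continuous there, by Lemma 4 and Wirtinger's inequality. The right side vanishes only for affine $\psi$. ∎

Now let $Y$ be a smooth gradient map with $A=DY$ positive definite. Define
$$\gamma=\frac{Y(z)-Y(z')}{z-z'},\qquad G(x)=x+\frac1x-2,$$
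$$P=\int Q\operatorname{tr}G(A),\qquad N=\langle\!\langle\operatorname{Re}G(\gamma)\rangle\!\rangle .$$
Here $P$ represents pressure and $N$ represents gravity. The expression $P$ also appears in [14].

**Lemma 6.** *There are $\delta,\kappa\in(0,1)$, depending only on $M$, such that $N\le(1-\kappa)P$ whenever $P<\infty$ and $\|Y-z\|_{L^2(Q)}\le\delta$.*

*Proof.* Let $e$ be the direction of $z-z'$. Then $\operatorname{Re}\gamma>0$ is the mean of $e\cdot Ae$ on the segment. By Jensen's inequality, $\operatorname{Re}G(\gamma)\le G(\operatorname{Re}\gamma)$ is at most the mean of $\operatorname{tr}G(A)$ on the segment. Lemma 4 gives
$$N\le\langle\!\langle1_{\mathcal E_n^c}\operatorname{Re}G(\gamma)\rangle\!\rangle+CP/n. \tag{3.9}$$

Suppose that the lemma fails. Then there are maps $Y_j\to z$ in $L^2(Q)$ with $N_j>(1-1/j)P_j$, and necessarily $P_j>0$. Being gradients of convex functions, the $Y_j$ converge locally uniformly. So $\gamma_j\to1$ uniformly on each $\mathcal E_n^c$. By (3.9) with $n$ large, $\varepsilon_j:=\sqrt{P_j}\to0$.

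Put $\xi_j=(Y_j-z-c_j)/\varepsilon_j$, with $c_j$ chosen to give mean zero on the unit disc. An eigenvalue $1+\beta$ of $A_j$ has $G=\beta^2/(1+\beta)$. Hence
$$\beta^2\le(1+\varepsilon_j^{1/2})G\ \text{ if }|\beta|\le\varepsilon_j^{1/2},\qquad|\beta|\le(1+\varepsilon_j^{-1/2})G\ \text{ otherwise}.$$
Splitting the spectral decomposition accordingly, we write $D\xi_j=D_j+D_j'$ with
$$\int Q|D_j|^2\le1+o(1),\qquad\int Q|D_j'|\to0 .$$
In particular, $\xi_j$ is bounded in $W^{1,1}_{\rm loc}$. On a square of side $\ell$, the Sobolev–Poincaré inequality bounds the $L^2$ distance of $\xi_j$ from its mean by $C(\ell\|D_j\|_{L^2}+\|D_j'\|_{L^1})$. Summing over small squares shows that $\xi_j$ is precompact in $L^2_{\rm loc}$. A subsequence converges to a gradient $\xi$ with $\int Q|D\xi|^2\le1$.

We have $G(\gamma_j)=\varepsilon_j^2\omega_j^2/\gamma_j$, where $\omega_j$ is the difference quotient of $\xi_j$. Divide (3.9) by $P_j$, let $j\to\infty$, and then let $n\to\infty$ using Lemma 4. The result is $\langle\!\langle\operatorname{Re}\omega^2\rangle\!\rangle\ge1$. This is impossible for constant $\xi$, and it contradicts Lemma 5 for nonconstant $\xi$. ∎

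Let $\mathcal H[R]=\int R\log(R/Q)$.

**Lemma 7.** *Let $R>0$ be smooth, with mass $M$, finite second moment, bounded $\nabla\log R$, and $W=W(R,Q)\le\delta$. Let $T$ be its Brenier map to $Q$, and let $P$ belong to $Y=T^{-1}$. Then*
$$\int F[R]\cdot(y-T)\ge W^2+\kappa P,\qquad\int R\operatorname{div}T\le P+4M, \tag{3.10}$$
$$\mathcal H[R]\le P+C_1W^2,\qquad\mathcal H[R]\le C_2(\mathcal F[R]-\mathcal F[Q]), \tag{3.11}$$
*where $C_1,C_2$ depend only on $M$.*

*Proof.* The Brenier map between smooth positive densities on $\mathbb R^2$ is a smooth diffeomorphism [15], and $W=\|Y-z\|_{L^2(Q)}$. Since $\operatorname{div}T$ and $\operatorname{div}Y$ are positive, monotone convergence justifies
$$\int Q\operatorname{tr}A^{-1}=\int R\operatorname{div}T=-\int\nabla R\cdot T,\qquad\int Q\operatorname{tr}A=\int Q\nabla V\cdot Y .$$
Thus $P<\infty$, and $1/x\le G(x)+2$ gives the second part of (3.10).

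Changing variables and using (3.3), we have
$$\int F[R]\cdot(y-T)=\int Q(\operatorname{tr}A^{-1}-2)+\langle\!\langle1-\operatorname{Re}\gamma^{-1}\rangle\!\rangle+\int Q\,Y\cdot(Y-z),$$
$$0=\int F[Q]\cdot(Y-z)=\int Q(2-\operatorname{tr}A)+\langle\!\langle\operatorname{Re}\gamma-1\rangle\!\rangle+\int Q\,z\cdot(Y-z). \tag{3.12}$$
Their difference is $P-N+W^2$, so Lemma 6 gives the first part of (3.10).

Define $P_0,N_0$ like $P,N$, with $G_0(x)=x-1-\log x$ in place of $G$. We have
$$G_0(x)=\int_0^1G(1+\lambda(x-1))\frac{d\lambda}\lambda,\qquad 0\le P_0\le P .$$
Applying Lemma 6 to $z+\lambda(Y-z)$ and integrating gives $N_0\le(1-\kappa)P_0$. Fubini's theorem applies because the integrand is bounded above by the integrable function $G(\operatorname{Re}\gamma)$. Finally, $R(Y)\det A=Q$ and (3.12) give
$$\mathcal F[R]-\mathcal F[Q]=P_0-N_0+\tfrac12W^2\ge\kappa P_0+\tfrac12W^2,$$
$$\mathcal H[R]=P_0+\int Q\big[V(Y)-V(z)-\nabla V(z)\cdot(Y-z)\big]\le P_0+C_1W^2 .$$
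These imply (3.11). ∎

### 3.5 Rate of convergence

By Lemma 3 and $W(R^\epsilon,R)\le\epsilon\sqrt M$, Lemma 7 applies to $R^\epsilon(s)$ for all $s\ge s_1$ and all small $\epsilon$. Let $P_\epsilon$ be the corresponding value of $P$. We must control the error made by smoothing the nonlinear force.

**Lemma 8.** *The force $F[R]$ satisfies the hypotheses of Lemma 1. Moreover, uniformly for $s\ge s_1$ as $\epsilon\to0$,*
$$\Big|\int\big(F[R]^\epsilon-F[R^\epsilon]\big)\cdot T\Big|\le o(1)(1+P_\epsilon).$$

*Proof.* The pressure commutes with smoothing. The term $Ry$ leaves the error $-R*(y\eta_\epsilon)$, whose pairing with $T$ is at most $\epsilon\sqrt{MI_*}$.

Put $k(y)=y/(2\pi|y|^2)$. By (3.3), the gravitational error at $x$ is $\frac12\iint R(x-p)R(x-q)\,\Xi\,dp\,dq$, with the symmetric kernel
$$\Xi=k(q-p)\big(\eta_\epsilon(p)-\eta_\epsilon(q)\big)-\eta_\epsilon(p)k^\epsilon(q)-\eta_\epsilon(q)k^\epsilon(p).$$
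Let $d(p)=\epsilon+|p|$. We claim that
$$|\Xi|\le C\eta_\epsilon(p)\,d(p)/d(q)^2\qquad\text{for }|p|\le|q|. \tag{3.13}$$
By scaling we may take $\epsilon=1$. Newton's theorem then gives $k^1(q)=k(q)\big(1-(1+|q|^2)^{-2}\big)$. There are two cases.

- If $d(q)\le4d(p)$, each of the three terms is at most $C\eta(p)/d(p)$. For the first term we use $|\eta(p)-\eta(q)|\le C|p-q|\eta(p)/d(p)$.
- If $d(q)>4d(p)$, then $|k(q-p)-k^1(q)|\le Cd(p)/d(q)^2$. The remaining terms are at most $C\eta(q)/d(p)\le C\eta(p)d(p)^5/d(q)^6$.

This proves (3.13). In particular $|(R\nabla\sigma_R)^\epsilon|\le C_\epsilon R^\epsilon$. Together with $|\nabla R^\epsilon|\le C_\epsilon R^\epsilon$ and $|(Ry)^\epsilon|^2\le R^\epsilon(R|y|^2)^\epsilon$, this verifies the hypotheses of Lemma 1.

Let $r_\epsilon=\epsilon^{1/4}$. The region $|q|\ge r_\epsilon$ contributes at most $Cr_\epsilon^{-2}R*(d\,\eta_\epsilon)$ to the error. By the Cauchy–Schwarz inequality, its pairing with $T$ is $O(\epsilon^{1/2})$.

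For $|q|<r_\epsilon$ we use Hedberg's maximal-function argument. By (3.7), every disc of radius $r_\epsilon$ has $R$-mass at most $m_\epsilon=C/|\log\epsilon|$. The disc of radius $\ell$ about $x$ has $R$-mass at most $C(\epsilon+\ell)^2R^*(x)$, where $R^*$ is the Hardy–Littlewood maximal function of $R^\epsilon$. So this region contributes at most
$$CR^\epsilon\int_{|q|<r_\epsilon}\frac{R(x-q)}{d(q)}dq\le CR^\epsilon\int_0^\infty\min(CR^*,m_\epsilon\ell^{-2})\,d\ell\le CR^\epsilon\sqrt{m_\epsilon R^*}.$$
By Hölder's inequality and the maximal theorem in $L^{3/2}$, its pairing with $T$ is at most
$$C\sqrt{m_\epsilon}\int\big(R^\epsilon(1+|T|)\big)^{3/2}.$$
The Gaussian decay of $Q$ gives
$$\operatorname{div}T\ge2\sqrt{\det DT}=2\sqrt{R^\epsilon/Q(T)}\ge c\sqrt{R^\epsilon}(1+|T|)^{3/2}.$$
By (3.10), the pairing is therefore at most $C\sqrt{m_\epsilon}(P_\epsilon+4M)$. ∎

*Proof of Theorem 2.* Put $w_\epsilon=\frac12W^2(R^\epsilon,Q)$. Equations (2.2) and (3.4) and Lemma 1 give
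$$w_\epsilon''+sw_\epsilon'\le2K+M\epsilon^2-\int F[R^\epsilon]\cdot(y-T)+\int\big(F[R]^\epsilon-F[R^\epsilon]\big)\cdot T .$$
By Lemmas 7 and 8, for $s>s_1$ and small $\epsilon$,
$$w_\epsilon''+sw_\epsilon'+2w_\epsilon+\tfrac\kappa2P_\epsilon\le2K+o(1).$$
Let $w=\frac12W^2(R,Q)$ and $p=(\mathcal H[R]-2C_1w)_+$. Then $w_\epsilon\to w$ uniformly. Also $\liminf P_\epsilon\ge p$, by (3.11) and lower semicontinuity of $\mathcal H$. Fatou's lemma gives
$$w''+sw'+2w+\tfrac\kappa2p\le2K .$$
Lemma 2 and (3.7) now yield
$$w\le C/s^2,\qquad\int^\infty sp\,ds<\infty. \tag{3.14}$$

The function $H=K+\mathcal F[R]-\mathcal F[Q]$ is nonincreasing by (3.5). Moreover,
$$\mathcal F[R]-\mathcal F[Q]=\mathcal H[R]-\tfrac12\|\nabla\sigma_R-\nabla\sigma_Q\|_{L^2}^2\le p+2C_1w .$$
Therefore, by (3.7) and (3.14),
$$\tfrac32s^2H(2s)\le\int_s^{2s}\lambda(K+p+2C_1w)\,d\lambda\le C .$$

The second inequality in (3.11) passes from $R^\epsilon$ to $R$. Indeed, smoothing does not increase the entropy, the second moment converges, and the gravitational energy converges monotonically because $\log|y|$ is subharmonic. Thus
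$$K+\mathcal H[R]+w\le C/s^2 .$$
Since $s^2\sim2\log t$, this is the first estimate. The second follows from Pinsker's inequality $\|R-Q\|_{L^1}^2\le2M\mathcal H[R]$.

To see that the rates are optimal, apply a Galilean boost with unit velocity $e$ to $(\bar\rho,\bar u)$. The resulting solution has $R=Q(y-te/f)$. Its $L^1$ distance from $Q$ is asymptotic to $\|\partial_1Q\|_{L^1}/\sqrt{2\log t}$, and Pinsker's inequality gives the matching lower bound for the first estimate.

Finally, let $M\ge8\pi$, and suppose that $\int\rho\log(f^2\rho)=\int R\log R$ stays bounded above. Relations (3.4)–(3.6) hold for every mass, and they give $\int^\infty sK\,ds<\infty$. Lemma 2 then gives $I\to I_*\le0$. This is impossible, because an upper bound on the entropy keeps $I$ away from zero. ∎

## 4. Summary

We have presented a method that compares weak solutions with a similarity solution through a second-order inequality for their transport distance.

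For the isothermal cylinder, the shear-free flows form two classes. One is the family of Murata and Nozaki, with an arbitrary and possibly non-radial Emden profile. The other depends on two holomorphic functions.

The accelerating solution is universal for line masses below $8\pi$, which is $2c_s^2/G$ in physical units, with $c_s$ the sound speed and $G$ the gravitational constant. Every finite-energy flow in this range spreads on the scale $t\sqrt{2\log t}$. Its limiting profile depends only on the mass, and the error is at most of order $(\log t)^{-1/2}$.

As in [6], this statement applies to any global weak solution. The existence of such solutions for arbitrary data is not addressed here.
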